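\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{{\mathbb S}^1}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\wop}{W^{1/p,p}}
\newcommand{\sem}[1]{|#1|_{\wop}}
\newcommand{\lp}[1]{\|#1\|_{L^p}}
\DeclareMathOperator{\Dist}{Dist}

\title{A short proof of Shafrir's formula for the distance between
homotopy classes in $W^{1/p,p}(\so;\so)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and let $\E_d$ be the class of maps of degree $d$ in
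$\wop(\so;\so)$. Shafrir proved that
$\sup_{f\in\E_{d_1}}\inf_{g\in\E_{d_2}}\sem{f-g}$ is the infimum of the
$\wop$-seminorm over $\E_{d_2-d_1}$. We give a short and elementary proof of
this formula. Its main step is a Poincar\'e inequality, with small constant,
for the difference between a rapidly oscillating circle-valued map and an
arbitrary one. The inequality is obtained by integrating over a single period.
\end{abstract}

\section{Introduction}
Fix $p\in(1,\infty)$ and view $\so$ as the unit circle in $\C=\R^2$, with
arclength measure. For a measurable $u:\so\to\C$ put
\begin{equation}\label{eq:sem}
 \sem{u}:=\left(\int_{\so}\int_{\so}
 \frac{|u(x)-u(y)|^p}{|x-y|^2}\,dx\,dy\right)^{1/p}.
\end{equation}
The circle-valued maps for which this seminorm is finite form the space
$\wop(\so;\so)$. Smooth circle-valued maps are dense in this space, and their
winding number extends to a continuous, integer-valued degree (see Brezis and
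Nirenberg \cite{vmo}, and also \cite[Section~2]{bms16}). We write $\E_d$ for
the class of maps of degree $d$, and set
\begin{equation}\label{eq:sigma}
 \sigma_p(d):=\inf_{w\in\E_d}\sem{w}.
\end{equation}
By a theorem of Bourgain, Brezis and Mironescu \cite{bbm}, for some $C_p>0$,
\begin{equation}\label{eq:bbm}
 |\deg w|\le C_p\sem{w}^p,\quad\forall w\in\wop(\so;\so).
\end{equation}

Brezis, Mironescu and Shafrir \cite{bms16} showed that any two classes contain
maps that are arbitrarily close to each other. They also considered the
directed distance
\begin{equation}\label{eq:Dist}
 \Dist_{\wop}(\E_{d_1},\E_{d_2}):=
 \sup_{f\in\E_{d_1}}\ \inf_{g\in\E_{d_2}}\sem{f-g}.
\end{equation}
They bounded it above by a multiple of $|d_2-d_1|^{1/p}$, and found lower
bounds for certain exponents and degrees. Its exact value was then determined
by Shafrir \cite{sh}.

\begin{theorem}[Shafrir]\label{th:main}
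Let $1<p<\infty$. Then
\begin{equation}\label{eq:main}
 \Dist_{\wop}(\E_{d_1},\E_{d_2})=\sigma_p(d_2-d_1),\quad\forall d_1,d_2\in\Z.
\end{equation}
Consequently, for suitable constants $0<c_1(p)<c_2(p)$,
\begin{equation}\label{eq:growth}
 c_1(p)|d_2-d_1|^{1/p}\le\Dist_{\wop}(\E_{d_1},\E_{d_2})
 \le c_2(p)|d_2-d_1|^{1/p},\quad\forall d_1,d_2\in\Z.
\end{equation}
\end{theorem}

\begin{remark}
For $p=2$ the right-hand side of \eqref{eq:main} is $2\pi|d_2-d_1|^{1/2}$; see
\cite{sh}. According to a recent preprint of Martino, Mazowiecka and Schikorra
\cite[Theorem~1.3]{mms}, the map $z^d$ attains $\sigma_p(d)$ whenever
$1<p\le4$, which makes \eqref{eq:main} explicit in that range. These values
are not used below.
\end{remark}

The purpose of this note is to give a simpler proof of Theorem~\ref{th:main}.
The only results quoted in the proof of \eqref{eq:main} are the density of
smooth maps and the continuity of the degree. As in \cite{sh}, estimate
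\eqref{eq:bbm} serves only to pass from \eqref{eq:main} to \eqref{eq:growth}.

The difficulty in \eqref{eq:main} lies in the inequality ``$\ge$'', for which
one has to exhibit maps in $\E_{d_1}$ that are far from all of $\E_{d_2}$. It
turns out that a small and fast oscillation of the phase turns any smooth map
into such a map, for all $d_2$ at once.

\begin{proposition}\label{prop:lower}
Let $f\in\E_{d_1}$ be smooth, let $\ve\in(0,1)$, and define $f_n\in\E_{d_1}$ by
\[
 f_n(e^{i\theta})=f(e^{i\theta})\,e^{i\ve\sin n\theta},\quad n=1,2,\dots
\]
There is $n_0=n_0(f,\ve,p)$ such that, for $n\ge n_0$,
\begin{equation}\label{eq:lower}
 \sem{f_n-g}\ge(1-\ve)^2\sigma_p(d_2-d_1),
 \quad\forall d_2\in\Z,\ \forall g\in\E_{d_2}.
\end{equation}
\end{proposition}

Several ingredients of the proof come from earlier work. Oscillating
(``zig-zag'') maps were used for lower bounds in \cite{bms16,bms18,sh}. From
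\cite{sh} we take the auxiliary map $1+\bar f(g-f_n)$ and its radial
projection (Lemma~\ref{lem:proj}), as well as the use of M\"obius maps for the
upper bound. The closest precedent for our key estimate,
Lemma~\ref{lem:key}, is the ``oscillatory pinning'' of Frank and Ivanisvili
\cite[Section~5]{fi}, who proved the analogue of \eqref{eq:main} in
$W^{1,N}(\mathbb S^N;\mathbb S^N)$, $N\ge2$. They use oscillations of small
fixed amplitude whose values lie in no hyperplane, together with the quadratic
relation satisfied by a difference of unit vectors. By Rellich's theorem and
periodic averaging they show that differences $g_n-f_n$ of bounded energy tend
to zero in $L^N$, and they conclude by a bubbling theorem of Detaille and Van
Schaftingen \cite{dvs}.

Lemma~\ref{lem:key} is a quantitative, fractional form of pinning, based on
the same geometry. What we add is a direct proof, and the observation that the
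resulting linear estimate absorbs the only error term, which comes from the
product rule. No compactness, weak convergence or bubbling is then needed. We
also dispense with the technical part of \cite{sh}: the tuning of the zig-zag
slope to $p$, the inequality for chords, the splitting of $\so\times\so$
according to whether $g/f_n$ is near $\pm1$, the collapsing of arcs in the
target, and the estimates of the exceptional set for $p\ge2$ and for $p<2$.

Section~\ref{sec:prel} contains two routine facts about the seminorm, and
Section~\ref{sec:key} the key estimate. Proposition~\ref{prop:lower} and
Theorem~\ref{th:main} are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}
By density and the continuity of the degree, every map in $\E_d$ is a limit of
smooth maps in $\E_d$. By the triangle inequality, the infima and the supremum
in \eqref{eq:sigma} and \eqref{eq:Dist} may therefore be taken over smooth
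maps, and it suffices to prove \eqref{eq:lower} for smooth $g$. \emph{From now
on all maps are smooth.} In particular, the degree is the usual winding
number, which is additive under products.

\begin{lemma}\label{lem:prod}
For each $f:\so\to\so$ there is a constant $A=A(f,p)$ such that
\[
 \Bigl|\,\sem{fh}-\sem{h}\Bigr|\le A\lp{h},\quad\forall h:\so\to\C.
\]
\end{lemma}
\begin{proof}
Write
\[
 (fh)(x)-(fh)(y)=f(y)\bigl(h(x)-h(y)\bigr)+h(x)\bigl(f(x)-f(y)\bigr).
\]
Since $|f|=1$, the triangle inequality in $L^p(|x-y|^{-2}dx\,dy)$ gives the
claim with
$A^p=\sup_x\int_{\so}|f(x)-f(y)|^p|x-y|^{-2}\,dy$. This is finite because $f$
is Lipschitz and $p>1$.
\end{proof}

\begin{lemma}\label{lem:proj}
If $v:\so\to\so$ and $H:\so\to\C$ satisfy $|H-v|\le\ve<1$ on $\so$, then
\[
 \sem{H}\ge(1-\ve)\,\sigma_p(\deg v).
\]
\end{lemma}
\begin{proof}
The segment from $v(x)$ to $H(x)$ avoids $0$, so $w:=H/|H|$ is homotopic to
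$v$. As $|H|\ge1-\ve$,
\begin{align*}
 |H(x)-H(y)|^2&=\bigl(|H(x)|-|H(y)|\bigr)^2+|H(x)||H(y)|\,|w(x)-w(y)|^2\\
 &\ge(1-\ve)^2|w(x)-w(y)|^2.
\end{align*}
Hence $\sem{H}\ge(1-\ve)\sem{w}\ge(1-\ve)\sigma_p(\deg v)$.
\end{proof}

\section{A key lemma}\label{sec:key}
No nonzero translation carries an arc of $\so$ into $\so$. So if a
circle-valued map sweeps an arc many times, and remains circle-valued when $h$
is added to it, then $h$ must either be small or oscillate as well. The next
lemma makes this precise.

\begin{lemma}\label{lem:key}
Let $\varphi:\so\to\so$ be nonconstant, and put $\varphi_n(z)=\varphi(z^n)$.
There is a constant $B=B(\varphi,p)$ such that, for every $n\ge1$ and every
$h:\so\to\C$ with $|\varphi_n+h|\equiv1$,
\begin{equation}\label{eq:key}
 \lp{h}\le B\,n^{-1/p}\,\sem{h}.
\end{equation}
\end{lemma}
\begin{proof}
A dot denotes the scalar product of $\R^2$. The image of $\varphi$ contains an
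arc, so it lies in no straight line. Therefore
$(a,b)\mapsto\lp{a+2b\cdot\varphi}$ is a norm on $\R\times\R^2$, and there is
$\kappa=\kappa(\varphi,p)>0$ with
\begin{equation}\label{eq:norm}
 \kappa|b|\le\lp{a+2b\cdot\varphi},\quad\forall a\in\R,\ \forall b\in\R^2.
\end{equation}
For all $x,y\in\so$ we have $|\varphi_n(y)+h(y)|=1$, and
$|\varphi_n(y)+h(x)|\le3$ because $|h|\le2$. Hence
\begin{equation}\label{eq:point}
 \Bigl||h(x)|^2+2h(x)\cdot\varphi_n(y)\Bigr|
 =\Bigl||\varphi_n(y)+h(x)|^2-|\varphi_n(y)+h(y)|^2\Bigr|
 \le4|h(x)-h(y)|.
\end{equation}
Fix $x$, and let $I_x$ be the arc of length $2\pi/n$ centered at $x$. As $y$
runs over $I_x$, the point $y^n$ runs once over $\so$, and $|x-y|\le\pi/n$.
Using \eqref{eq:norm} with $a=|h(x)|^2$ and $b=h(x)$, and then
\eqref{eq:point}, we get
\[
 \kappa^p|h(x)|^p
 \le n\int_{I_x}\Bigl||h(x)|^2+2h(x)\cdot\varphi_n(y)\Bigr|^p\,dy
 \le\frac{4^p\pi^2}{n}\int_{\so}\frac{|h(x)-h(y)|^p}{|x-y|^2}\,dy.
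\]
Integration in $x$ gives \eqref{eq:key}, with $B=4\pi^{2/p}/\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
For the upper bound we multiply $f$ by a map of degree $d_2-d_1$ that
concentrates at a point.

\begin{proposition}\label{prop:upper}
For all $d_1,d_2\in\Z$, one has
$\Dist_{\wop}(\E_{d_1},\E_{d_2})\le\sigma_p(d_2-d_1)$.
\end{proposition}
\begin{proof}
Let $f\in\E_{d_1}$ and $w\in\E_{d_2-d_1}$. We have to show that
$\inf_{g\in\E_{d_2}}\sem{f-g}\le\sem{w}$. After multiplying $w$ by a constant
of modulus one, we may assume that $w(1)=1$. For $0\le t<1$, the M\"obius map
$M_t(z)=(z+t)/(1+tz)$ is an orientation preserving diffeomorphism of $\so$,
and
\[
 |M_t(x)-M_t(y)|^2=|M_t'(x)|\,|M_t'(y)|\,|x-y|^2.
\]
Thus $w_t:=w\circ M_t$ has degree $d_2-d_1$, and a change of variables in
\eqref{eq:sem} gives $\sem{w_t}=\sem{w}$. As $t\to1$ we have $M_t(z)\to1$ for
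every $z\ne-1$, so $\lp{w_t-1}\to0$ by dominated convergence. Now
$fw_t\in\E_{d_2}$, and Lemma~\ref{lem:prod} with $h=w_t-1$ yields
\[
 \sem{fw_t-f}\le\sem{w}+A\lp{w_t-1}.
\]
It remains to let $t\to1$.
\end{proof}

The lower bound uses the other half of Lemma~\ref{lem:prod}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\varphi(e^{i\theta})=e^{i\ve\sin\theta}$, so that $f_n=f\varphi_n$,
$\deg\varphi_n=0$ and $|\varphi_n-1|\le\ve$. Take $A=A(f,p)$ and
$B=B(\varphi,p)$ from Lemmas~\ref{lem:prod} and~\ref{lem:key}, and let
$n\ge n_0:=(AB/\ve)^p$. Given $d_2\in\Z$ and $g\in\E_{d_2}$, set
\[
 h:=\bar f(g-f_n)=\bar fg-\varphi_n.
\]
Since $|\varphi_n+h|\equiv1$, these two lemmas give
\[
 \sem{g-f_n}=\sem{fh}\ge\bigl(1-ABn^{-1/p}\bigr)\sem{h}\ge(1-\ve)\sem{h}.
\]
Moreover, $|(1+h)-\bar fg|=|1-\varphi_n|\le\ve$ and $\deg(\bar fg)=d_2-d_1$.
So, by Lemma~\ref{lem:proj},
\[
 \sem{h}=\sem{1+h}\ge(1-\ve)\,\sigma_p(d_2-d_1).
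\]
The last two displays imply \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:lower}, applied to $f(z)=z^{d_1}$, shows that
\[
 \Dist_{\wop}(\E_{d_1},\E_{d_2})\ge(1-\ve)^2\sigma_p(d_2-d_1),
 \quad\forall\ve\in(0,1).
\]
Letting $\ve\to0$ and using Proposition~\ref{prop:upper}, we obtain
\eqref{eq:main}. The first inequality in \eqref{eq:growth} now follows from
\eqref{eq:bbm}. For the second, we test \eqref{eq:sigma} with $z^d$ and use
$|e^{i\theta}-1|\ge2\theta/\pi$ on $[0,\pi]$:
\[
 \sigma_p^p(d)
 \le4\pi\int_0^\pi\frac{|e^{id\theta}-1|^p}{|e^{i\theta}-1|^2}\,d\theta
 \le\pi^3|d|\int_0^\infty\frac{|e^{is}-1|^p}{s^2}\,ds.
\]
The last integral is finite since $p>1$.
\end{proof}

\end{document}
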